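\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\parskip=\medskipamount
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\begin{center}
{\large\bf Stable determination of Wigner distributions\\
by joint measurement of position and momentum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When the Wigner distribution is calculated from the usual Gaussian joint
measurement of position and momentum, errors at Fourier frequency $u$ are
amplified by $e^{|u|^2/4}$. Covariant joint measurements are constructed for
which the amplification is only $O(|u|^\gamma)$. They exist precisely for
$\gamma>1$, and can be taken arbitrarily close to the Gaussian one. For Wigner
distributions having $s\geq1$ square integrable derivatives, an explicit joint
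measurement on $n$ copies yields a mean square error of order $n^{-s/(s+2)}$.
This order is optimal among all adaptive copy-by-copy schemes. The error of
homodyne tomography is at least of order $n^{-2s/(3s+3)}$, and that of a joint
measurement with fixed Gaussian nonideality at least of order $(\log n)^{-s}$.
\end{abstract}

\section{Wigner distributions and homodyne tomography}
The Wigner distribution $W_A(q,p)$ of an operator $\hat A$ is determined by its
Fourier transform
\[
\chi_A(u)=\int dq\,dp\;W_A(q,p)\,e^{i(kq-xp)}=\Tr\hat A\hat D(u),\qquad
\hat D(u)=e^{i(k\hat Q-x\hat P)},
\]
where $u=(x,k)$ and $[\hat Q,\hat P]=i$. The Hilbert--Schmidt norm is given by
the Plancherel relation
\be
\|\hat A\|_2^2=\frac1{2\pi}\int d^2u\,|\chi_A(u)|^2=2\pi\int dq\,dp\,|W_A(q,p)|^2 .
\label{plan}
\ee
Measuring the quadrature $\hat Q\cos\theta+\hat P\sin\theta$ in a state
$\hat\rho$ yields $\chi_\rho$ on one line through the origin. In homodyne
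tomography, due to Vogel and Risken \cite{VR}, the state is found by varying
$\theta$. The best use of such data at a given point $(q,p)$ was determined for
very smooth Wigner distributions by Gu\c t\u a and Artiles \cite{GA} and, for
inefficient detectors, by Butucea, Gu\c t\u a and Artiles \cite{BGA}.

Tomography was compared by de Muynck \cite{dM} with the joint nonideal
measurement of $\hat Q$ and $\hat P$, in which one arrangement suffices and
$W_\rho$ follows by deconvolution. His criterion was completeness of the
information, although he noted that imperfect knowledge of the joint
probabilities can obstruct the inversion. Here we determine how stable this
inversion can be made, and compare the two methods for a finite number of
copies. The letters $c$ and $C$ denote positive constants that may change from
line to line.

\section{Complete measurements and stable measurements}
A joint measurement that is covariant under phase space translations is
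described by a positive operator-valued measure (POVM) of the form
\be
\hat M(q,p)=\frac1{2\pi}\hat D(q,p)\,\hat T\,\hat D(q,p)^\dagger ,
\label{povm}
\ee
$\hat T$ being a density operator \cite{We}. It can be realized by eight-port
homodyning with a suitable state in the otherwise empty input port \cite{KL}.
Its marginals are
\[
\int dq'\,\lambda(q-q')\,|q'\rangle\langle q'|,\qquad
\int dp'\,\mu(p-p')\,|p'\rangle\langle p'| ,
\]
in which the nonideality functions $\lambda$ and $\mu$ are the reflected
position and momentum distributions of $\hat T$. Writing their variances as
$\delta_1^2/2$ and $\delta_2^2/2$, we have $\delta_1\delta_2\geq1$. The joint
probability distribution $P_\rho=\Tr\hat\rho\hat M$ satisfies \cite{We}
\be
\int dq\,dp\;P_\rho(q,p)\,e^{i(kq-xp)}=\chi_\rho(u)\,\overline{\chi_T(u)} .
\label{conv}
\ee
Hence $W_\rho$ is obtained on dividing by $\overline{\chi_T}$. In \cite{dM}
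$\hat T$ is a squeezed vacuum. Then $\delta_1\delta_2=1$, and the division
amounts to inverting $\lambda$ and $\mu$ separately. For the vacuum
$|0\rangle$ itself $P_\rho$ is the Husimi distribution, and errors are
multiplied by $1/\chi_T=e^{|u|^2/4}$.

It was shown by Kiukas, Lahti, Schultz and Werner \cite{KLSW} that (\ref{povm})
is complete if and only if $\chi_T\neq0$ on a dense set. For pure states
$\hat T$ and $\hat\rho$ this condition has recently been relaxed by de Dios
Pont, Jaming, Liehr and Taylor \cite{DJLT}. These results concern uniqueness
only. We shall call the measurement {\em stable of order} $\gamma$ if
\be
|\chi_T(u)|\geq c\,(1+|u|)^{-\gamma}\qquad\mbox{for all }u.
\label{stab}
\ee
By (\ref{conv}) we then have
$\|W_\rho-W_{\rho'}\|_{H^{-\gamma}}\leq C\|P_\rho-P_{\rho'}\|_{L^2}$ for all
states, so that the deconvolution costs no more than $\gamma$ differentiations.

The closest earlier work is that of Gr\"ochenig, Jaming and Malinnikova
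\cite{GJM}, who found non-Gaussian pure states for which $\chi_T$ has no zeros.
Among them are the wave functions $t^je^{-t}$ on $t>0$. In their examples
$\chi_T$ still decays at least exponentially in some direction, and I do not
know of an earlier example satisfying (\ref{stab}) for any $\gamma$. Alaifari
and Yang \cite{AY} improve stability by combining several states $\hat T$, that
is, by returning to several arrangements. In finite dimension lower bounds on
$|\chi_T|$ were obtained by Zhu and Wang \cite{ZW} and by Li \cite{Li}. There
the optimum is given by the symmetric informationally complete measurements,
for whose existence a proof has been announced (cf.\ \cite{LO}). We shall deal
with the continuous case only.

\section{Joint nonideal measurements of optimal stability}
Because of $|\chi_T|\leq1$ and (\ref{plan}), any nonnegative lower bound $w$ of
$|\chi_T|$ must obey
\be
w(u)\leq1,\qquad \int d^2u\;w(u)^2\leq2\pi .
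\label{nec}
\ee
For monotone bounds of product form there is, up to a universal factor, no other
restriction.

\noindent{\bf Theorem 1.} {\em Let $f,g\geq0$ be nonincreasing on $[0,\infty)$,
neither vanishing almost everywhere. If $w(u)=f(|x|)g(|k|)$ satisfies
(\ref{nec}), then there is a pure state $\hat T$ with
$|\chi_T(u)|\geq10^{-3}w(u)$ for all $u$. In particular, a measurement
(\ref{povm}) that is stable of order $\gamma$ exists if and only if
$\gamma>1$.}

To prove this we take $\hat T=|\psi\rangle\langle\psi|/\|\psi\|^2$, with
$\psi(t)$ real and vanishing for $t<0$. Then $|\chi_T|$ is even in $x$ and in
$k$, and for $x,k\geq0$
\be
|\chi_T(x,k)|=\frac{|I(x,k)|}{\|\psi\|^2},\qquad
I(x,k)=\int_0^\infty dt\,\psi(t)\psi(t+x)e^{ikt}.
\label{I}
\ee
Let $\psi(t)=\int m(d\omega)e^{-\omega t}$ for $t>0$, with $m$ a positive
measure on $(0,\infty)$. Thus $\psi$ is a positive superposition of the
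one-sided exponentials of \cite{GJM}, and
\[
I(x,k)=\int\!\!\int m(d\omega)\,m(d\omega')\,
\frac{e^{-\omega'x}}{\omega+\omega'-ik}.
\]
All contributions lie in one quadrant of the complex plane, and so cannot
cancel. Indeed, for $\Omega>0$ the real and imaginary parts of $1/(\Omega-ik)$
add up to $(\Omega+k)/(\Omega^2+k^2)\geq1/(\Omega+k)$. Therefore
\be
\sqrt2\,|I(x,k)|\geq\int\!\!\int m(d\omega)\,m(d\omega')\,
\frac{e^{-\omega'x}}{\omega+\omega'+k}
=\int_0^\infty dt\,\psi(t)\psi(t+x)e^{-kt}.
\label{key}
\ee

By moving a constant factor from $f$ to $g$ we can arrange that
$f(0)=g(0)\leq1$. A dilation of $\psi$ rescales $x$ and $k$ by reciprocal
factors, so we may also assume that $f$ and $g$ have equal norms in
$L^2(0,\infty)$. By (\ref{nec}) the squared norms are at most $\sqrt{\pi/2}$.
We now raise both functions to the value $1$ on $[0,1]$. This does not decrease
$w$, and leaves the squared norms at most $1+\sqrt{\pi/2}$. Put
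\[
m(d\omega)=v(\omega)\,d\omega,\qquad v(\omega)=g(\omega)+\frac1\omega
f\Big(\frac1\omega\Big).
\]
The second term has the same norm as $f$. Hilbert's inequality gives
\[
\|\psi\|^2=\int\!\!\int d\omega\,d\omega'\,
\frac{v(\omega)v(\omega')}{\omega+\omega'}\leq\pi\|v\|^2
\leq4\pi\big(1+\sqrt{\pi/2}\big)<28.4 .
\]
Let $X=\max(x,1)$ and $K=\max(k,1)$, so that $f(X)=f(x)$ and $g(K)=g(k)$. In
(\ref{key}) we retain the first term of $v(\omega)$ for $\omega\leq K$, and the
second term of $v(\omega')$ for $y=1/\omega'\leq X$:
\[
\sqrt2\,|I|\geq\int_0^Kd\omega\int_0^Xdy\,
\frac{g(\omega)f(y)e^{-x/y}}{y(\omega+k)+1}
\geq f(x)g(k)\,\frac{XK}{2XK+1}\int_0^1dy\,e^{-1/y}.
\]
The fraction on the right is at least $1/3$. The last integral equals
$\int_1^\infty dt\,t^{-2}e^{-t}$, which is at least $1/(3e)$ since
$t\leq e^{t-1}$. As $28.4\cdot9\sqrt2\,e<1000$, the first assertion follows.
For $\gamma>1$ we obtain (\ref{stab}) by taking $f(y)=g(y)=c(1+y)^{-\gamma/2}$.
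For $\gamma\leq1$, (\ref{stab}) contradicts (\ref{nec}). This completes the
proof.

The choice $f(y)=g(y)=c(1+y)^{-1/2}/\log(e+y)$ gives one measurement that is
stable of every order $\gamma>1$:
\be
|\chi_T(u)|\geq\frac{c}{(1+|u|)\log^2(e+|u|)} .
\label{log}
\ee
For $N$ modes, tensor products and the Plancherel relation show that the
condition becomes $\gamma>N$.

Two examples can be given in closed form. For $1<\gamma\leq2$ the function
\[
\psi(t)=t^{\gamma/2-1}(1+t)^{1-\gamma},\qquad t>0,
\]
is square integrable and is a positive superposition of exponentials, because
both factors are. Restricting the last integral of (\ref{key}) to
$t\leq1/(1+k)$ we find $|\chi_T|\geq c[(1+|x|)(1+|k|)]^{-\gamma/2}$.

If only the frequencies $|x|,|k|\leq R$ are wanted ($R\geq1$), two exponentials
suffice:
\be
\psi_R(t)=\sqrt{2R}\,e^{-Rt}+\sqrt{2/R}\,e^{-t/R},\qquad t>0.
\label{two}
\ee
We have $\|\psi_R\|\leq2$, and the term $\omega=R$, $\omega'=1/R$ of
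(\ref{key}) is at least $2/(3eR)$. Hence
\be
\min_{|x|,|k|\leq R}|\chi_T(x,k)|\geq\frac1{24R}.
\label{square}
\ee
By (\ref{plan}) this minimum cannot exceed $\sqrt{\pi/2}/R$ for any $\hat T$.
Note that (\ref{two}) superposes an approximate position eigenstate and an
approximate momentum eigenstate. In this it resembles the states generating the
least noisy finite-dimensional joint measurements of Carmeli, Heinosaari and
Toigo \cite{CHT}.

\section{Stable measurements of nearly minimal nonideality}
The states just found are far from Gaussian, and have $\delta_2=\infty$. This
might suggest that stability has to be paid for by very inaccurate marginals.
That is not so.

\noindent{\bf Theorem 2.} {\em For every $\gamma>1$ and $\epsilon>0$ there is a
unit vector within distance $\epsilon$ of $|0\rangle$ for which (\ref{povm}) is
stable of order $\gamma$. If $\gamma>3$, it can be chosen such that, moreover,
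$\delta_1\delta_2<1+\epsilon$.}

\noindent In any state $\hat\rho$ all probabilities of this measurement are
within $\epsilon$ of those of the Husimi distribution. The constant in
(\ref{stab}) depends on $\epsilon$.

We start from the wave function $t^ae^{-t}$, $t>0$, treated in \cite{GJM}. Its
normalized square is a gamma distribution. After a translation and a dilation
this converges to the vacuum distribution as $a\to\infty$, pointwise by
Stirling's formula, and hence in $L^1$. So the wave functions converge in
$L^2$. The variances of $\hat Q$ and $\hat P$ are $(2a+1)/4$ and $1/(2a-1)$,
whence $(\delta_1\delta_2)^2=(2a+1)/(2a-1)\to1$. Translations and dilations
affect neither $\delta_1\delta_2$ nor the order of stability. It therefore
suffices to approximate $t^ae^{-t}$, for a fixed large $a$, by wave functions
giving stability of order $\gamma$.

Put $\beta=\gamma/2$ and $\alpha=\beta-1>-1/2$, and let $a>\max(\alpha,1)$. We
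change the behaviour at $0$ and $\infty$ into $t^\alpha$ and $t^{-\beta}$, doing
this so gradually that no zeros of $I$ are created. For $\nu=1,2,\ldots$ let
$\psi=\phi h$ on $t>0$, with
\[
\phi(t)=t^a\big(1+\nu^{-2}t^{-1/\nu}\big)^{\nu(a-\alpha)},\qquad
h(t)=\exp\Big(-\frac{t}{1+t/\nu}\Big)\Big(1+\frac t\nu\Big)^{-a-\beta}.
\]
Both factors are analytic for $\re t\geq0$, $t\neq0$. Until $\nu$ is fixed
below, all constants are independent of $\nu$, $x$ and $k$.

Writing $\varpi=\nu^{-2}t^{-1/\nu}$, which has nonnegative real part, we have
\[
b(t):=\frac{t\phi'(t)}{\phi(t)}=a-(a-\alpha)\frac{\varpi}{1+\varpi},\qquad
tb'(t)=\frac{a-\alpha}{\nu}\,\frac{\varpi}{(1+\varpi)^2}.
\]
Thus $|b|\leq C$ and $|tb'|\leq C/\nu$, while $\alpha<b(t)<a$ for $t>0$.
Integration with respect to $\log t$ gives, for $t>0$, $\re\zeta\geq0$,
$\zeta\neq0$,
\be
\log\frac{\phi(t\zeta)}{\phi(t)}=b(t)\log\zeta+O\Big(\frac{|\log\zeta|^2}\nu\Big),
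\qquad
\frac{|\phi(t\zeta)|}{\phi(t)}\leq C\big(|\zeta|^\alpha+|\zeta|^a\big).
\label{phi}
\ee
Likewise $V(t):=-h'(t)/h(t)=(1+t/\nu)^{-2}+(a+\beta)/(\nu+t)$ satisfies
$|V'|\leq C/\nu$. For $x,y\geq0$ we get
\be
\log\frac{h(x+iy)}{h(x)}=-iyV(x)+O\Big(\frac{y^2}\nu\Big),\qquad
|h(x+iy)|\leq h(x),
\label{h}
\ee
the inequality following from $-t/(1+t/\nu)=-\nu+\nu/(1+t/\nu)$.

Fix $\beta'$ with $1/2<\beta'<\beta$, taking $\beta'>3/2$ if $\gamma>3$. Choose
$B$ such that $(a+\beta)B/(1+B)\geq a+\beta'$, and put
$t_0=(1+B)^2(a+\beta')>1$. For $t\geq B\nu$ the second term of $tV(t)$ is at
least $a+\beta'$. For $t_0\leq t\leq B\nu$ the first one is. Since
$-\psi'/\psi=V-b/t$, it follows that
\be
\frac{\beta'}t\leq-\frac{\psi'(t)}{\psi(t)}\leq C\qquad(t\geq t_0).
\label{dec}
\ee
Consequently $\psi\leq Ct^{-\beta'}$ for $t\geq t_0$. Also $\psi\leq Ct^\alpha$
for $t\leq t_0$, and $|\psi'|\leq C(1+1/t)\psi$ for all $t>0$. As
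$\nu\to\infty$, $\psi$ and $\psi'$ tend pointwise to $t^ae^{-t}$ and its
derivative. By dominated convergence $\psi\to t^ae^{-t}$ in $L^2$. If
$\gamma>3$, then $\alpha>1/2$, so that $\psi(0)=0$, and $t\psi$ and $\psi'$
converge in $L^2$ too. In that case $\delta_1\delta_2$ converges. It remains to
prove (\ref{stab}) for all large $\nu$.

Consider first $0<k\leq1/(2t_0)$. By (\ref{dec}) the function
$F(t)=\psi(t)\psi(t+x)$ obeys $1/(2t)\leq-F'/F\leq C$ for $t\geq t_0$. We split
the real part of (\ref{I}) at $t=1/k$, and apply the second mean value theorem
to the tail:
\[
\re I\geq\cos1\int_{t_0}^{t_0+1}dt\,F(t)-\frac{2F(1/k)}k
\geq c_1F(t_0)-\frac{2F(1/k)}k .
\]
In the imaginary part we drop the positive contribution of $(0,t_0)$ and
integrate by parts:
\begin{align*}
\im I&\geq-\frac{1-\cos kt_0}kF(t_0)
+\frac1k\int_{t_0}^\infty dt\,(-F'(t))(1-\cos kt)\\
&\geq-\frac{kt_0^2}2F(t_0)+c_2\frac{F(1/k)}k .
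\end{align*}
In the last step only $1/2\leq kt\leq1$ was retained, giving
$c_2=\int_{1/2}^1dy\,(1-\cos y)/(2y)$. Hence
$c_2\re I+2\,\im I\geq(c_1c_2-kt_0^2)F(t_0)$. So there is a $k_0>0$, independent
of $\nu$ and $x$, such that
\be
|I(x,k)|\geq c\,\psi(t_0)\psi(t_0+x)\qquad(0\leq k\leq k_0).
\label{low}
\ee

For $k\geq k_0$ we compare $I$ with
$I_0(x,k)=k^{-1}\phi(1/k)\phi(x+1/k)h(x)$. The path in (\ref{I}) can be rotated
onto the positive imaginary axis, because $2\alpha>-1$ and $2\beta>1$. This
yields
\be
\frac I{I_0}=i\int_0^\infty dy\,e^{-y}\,
\frac{\phi(iy/k)}{\phi(1/k)}\;\frac{\phi(x+iy/k)}{\phi(x+1/k)}\;
h(iy/k)\;\frac{h(x+iy/k)}{h(x)} .
\label{rot}
\ee
We claim that
\be
\inf_{x\geq0,\;k\geq k_0}|I|/I_0>0\qquad\mbox{for all sufficiently large }\nu .
\label{high}
\ee
Otherwise $I/I_0\to0$ along a sequence $(\nu,x,k)$ with $\nu\to\infty$. Passing
to a subsequence we may assume that
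\[
1/k\to\kappa\in[0,1/k_0],\quad xk\to\xi\in[0,\infty],\quad
b(1/k)\to b_*\in[\alpha,a],\quad V(x)\to V_*\in[0,1].
\]
Apply (\ref{phi}) to the first quotient in (\ref{rot}) with $\zeta=iy$, and to
the second with $\zeta=(xk+iy)/(xk+1)$. In the latter case
$\min(1,y)/\sqrt2\leq|\zeta|\leq\max(1,y)$. Together with (\ref{h}) this bounds
the integrand by the integrable function
$C(y^\alpha+y^a)(1+y^\alpha+y^a)e^{-y}$. If $\xi<\infty$, then
$b(x+1/k)-b(1/k)=O(\nu^{-1}\log(1+xk))\to0$. If $\xi=\infty$, the second
quotient tends to $1$. With $t=iy$, dominated convergence gives
\[
\frac I{I_0}\to\int_0^{i\infty}dt\;t^{b_*}
\Big(\frac{\xi+t}{\xi+1}\Big)^{b_*}e^{-\Omega t},\qquad
\Omega=(1+V_*)\kappa-i,
\]
the bracket being read as $1$ for $\xi=\infty$.

For $\xi=0$ and $\xi=\infty$ the limit is $\Gamma(2b_*+1)\Omega^{-2b_*-1}$ and
$\Gamma(b_*+1)\Omega^{-b_*-1}$, respectively. Otherwise it is
\[
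\frac{\Gamma(b_*+1)}{\sqrt\pi\,(\xi+1)^{b_*}}
\Big(\frac\xi\Omega\Big)^{b_*+1/2}e^{\xi\Omega/2}K_{b_*+1/2}(\xi\Omega/2).
\]
For $\re\Omega>0$ these are standard Laplace transforms (\cite{Wa}, \S6.15),
and they extend to $\Omega=-i$ by continuity. As in \cite{GJM} we now use
Macdonald's theorem that a modified Bessel function $K$ of nonnegative order
has no zeros in the closed right half plane (\cite{Wa}, \S15.7). The limit is
therefore never zero, and (\ref{high}) is proved.

Finally we fix a large $\nu$, and allow constants to depend on it. For $t>0$,
$\phi(t)$ is comparable to $t^\alpha(1+t)^{a-\alpha}$, and $h(t)$ to
$(1+t)^{-a-\beta}$. For $k\leq k_0$, (\ref{low}) gives
$|I|\geq c(1+x)^{-\beta}$. For $k\geq k_0$, (\ref{high}) gives
\[
|I|\geq c\,k^{-\beta}(x+1/k)^\alpha(1+x)^{-\alpha-\beta}.
\]
This is at least $c(kx)^{-\beta}$ if $x\geq1$, and at least
$ck^{-\beta}\min(1,k^{-\alpha})$ if $x\leq1$. In all cases
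$|I|\geq c(1+|u|)^{-2\beta}$, which proves Theorem 2.

Finite $\delta_1$ and $\delta_2$ do require $\gamma>2$. In that case
$[\hat Q,\hat T]$ and $[\hat P,\hat T]$ are Hilbert--Schmidt operators. Their
transforms are $x\chi_T$ and $k\chi_T$ up to sign, so that $|u|\chi_T$ is square
integrable. Whether orders $2<\gamma\leq3$ are compatible with finite variances
is left open here.

\section{Joint measurement compared with tomography}
Suppose that $n\geq2$ copies of $\hat\rho$ are available, and that $W_\rho$ is
known to have $s$ square integrable derivatives, in the sense that
\be
\|\hat\rho\|_{(s)}^2:=\frac1{2\pi}\int d^2u\,|u|^{2s}|\chi_\rho(u)|^2\leq L^2 .
\label{class}
\ee
By a {\em scheme} we mean that the copies are measured one by one, after which
an estimate $W_{\rm est}$ is calculated. Each POVM may depend on earlier
outcomes and on random choices. The {\em risk} of the scheme is the supremum,
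over all states satisfying (\ref{class}), of the expectation of
$2\pi\int|W_{\rm est}-W_\rho|^2=\|\hat\rho_{\rm est}-\hat\rho\|_2^2$.

\noindent{\bf Theorem 3.} {\em Let $s\geq1$ and $L>0$. With constants
independent of $n$ the following holds.
\begin{itemize}
\item[(a)] The joint measurement generated by (\ref{two}) with
$R=n^{1/(2s+4)}$, performed on every copy, attains a risk at most
$Cn^{-s/(s+2)}$.
\item[(b)] Every scheme has risk at least $cn^{-s/(s+2)}$.
\item[(c)] Every scheme in which each copy undergoes a quadrature measurement
has risk at least $cn^{-2s/(3s+3)}$.
\item[(d)] If every copy undergoes the same joint measurement, covariant or
not, whose nonideality function $\lambda$ is a Gaussian of fixed width
$\delta_1$, then the risk is at least $c(\log n)^{-s}$.
\end{itemize}}

For (a), let $(q_j,p_j)$ be the outcomes, and put
\[
\chi_{\rm est}(u)=\frac1{n\,\overline{\chi_T(u)}}\sum_{j=1}^ne^{i(kq_j-xp_j)}
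\quad\mbox{for }|x|,|k|\leq R,\qquad\chi_{\rm est}(u)=0\quad\mbox{otherwise}.
\]
By (\ref{conv}) this is unbiased on the square, with variance at most
$1/(n|\chi_T|^2)$. From (\ref{plan}), (\ref{square}) and (\ref{class}) the risk
is at most
\be
\frac{4R^2}{2\pi}\,\frac{(24R)^2}n+\frac{L^2}{R^{2s}},
\label{risk}
\ee
which gives (a).

For (b) and (c) we use Assouad's method \cite{Ts}. Random matrix perturbations
of a mixed state are familiar from lower bounds in finite dimension
\cite{CHLLS}, and the trace estimate below is of the kind used by Gill and
Massar \cite{GM}. We place such perturbations in many phase space cells, which
a quadrature measurement cannot tell apart.

Let $r\geq r_0$ be an integer. The large number $r_0$, and the small number
$\eta$ below, depend on $s$ and $L$ only. Let $\hat\sigma$ be the thermal state
with eigenvalues $r^{-1}(1-1/r)^j$, and $\hat\Pi$ the projection on the number
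states $|j\rangle$, $j<r$. Then
\be
\hat\Pi\leq er\,\hat\sigma,\qquad\chi_\sigma(u)=e^{-(2r-1)|u|^2/4}.
\label{th}
\ee
Put $J=\lfloor r^{(s-1)/2}\rfloor$, and let $z_l$ run through the $J^2$ points
of $\sqrt r\,\{1,\ldots,J\}^2$. Conjugating $\hat\sigma$, $\hat\Pi$ and
$|i\rangle\langle j|+|j\rangle\langle i|$, $i<j<r$, with $\hat D(z_l)$ gives
operators $\hat\sigma_l$, $\hat\Pi_l$ and $\hat E_m$, $m=(l,i,j)$. The number
of indices $m$ is ${\cal N}=J^2r(r-1)/2\geq J^2r^2/4$. For signs $\tau_m=\pm1$
define the operators of unit trace
\be
\hat\rho_\tau=\frac1{J^2}\sum_l\hat\sigma_l+\frac\varepsilon J\sum_m\tau_m\hat E_m,
\qquad\varepsilon=\eta\,r^{-1-s/2}.
\label{fam}
\ee
Call $\tau$ {\em good} if $\hat\rho_\tau$ satisfies (\ref{class}) and
$\hat\rho_\tau\geq\frac1{2J^2}\sum_l\hat\sigma_l$.

At least three quarters of all $\tau$ are good. To see this, recall that a
symmetric $r\times r$ matrix with zero diagonal and independent random signs
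above it has operator norm at most $C\sqrt r$, except with probability
$4e^{-r}$ (\cite{Ve}, Corollary 4.4.8). Outside a fraction $4J^2e^{-r}\leq1/8$
of the $\tau$ this bound holds in all cells. By (\ref{th}) the perturbation in
cell $l$ is then bounded below by
$-C\varepsilon J^{-1}r^{3/2}\hat\sigma_l\geq-C\eta J^{-2}\hat\sigma_l$. For
small $\eta$ this gives the operator inequality.

As to (\ref{class}), we have $\|\hat E_m\|_{(s)}^2\leq Cr^s$. Indeed, a
displacement does not change $|\chi|$, and multiplying $\chi$ by $x$ or $k$
corresponds to taking a commutator with $\hat Q$ or $\hat P$. Each of a bounded
number of such commutators raises the photon numbers by at most one, and
multiplies the Hilbert--Schmidt norm by at most $C\sqrt r$. This proves the
bound for integer $s$, and H\"older's inequality extends it to all $s$. Cross
terms vanish on averaging over $\tau$, so the second term of (\ref{fam}) has
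mean squared seminorm at most $C\varepsilon^2r^{s+2}=C\eta^2$. By Markov's
inequality its seminorm is at most $L/2$ outside another fraction $1/8$. The
first term has seminorm at most $\|\hat\sigma\|_{(s)}\leq L/2$ for $r\geq r_0$.

We also need a Bessel inequality. The state $\hat\sigma$ is a mixture of
coherent states $|z\rangle=\hat D(z)|0\rangle$, with a Gaussian density of
variance $r-1$ in each coordinate. The translates of this density by the $z_l$
add up to at most $C/r$. Since $\int d^2z\,|z\rangle\langle z|=2\pi\hat I$, we
get $\sum_l\hat\Pi_l\leq er\sum_l\hat\sigma_l\leq C\hat I$. Hence, for every
Hilbert--Schmidt operator $\hat A$,
\be
\sum_m|\Tr\hat E_m\hat A|^2\leq2\sum_l\|\hat\Pi_l\hat A\hat\Pi_l\|_2^2
\leq2\sum_l\Tr\hat A^\dagger\hat\Pi_l\hat A\leq C\|\hat A\|_2^2 .
\label{bessel}
\ee

Now consider any POVM $\hat M(dy)$ on one copy. Relative to a dominating
measure $dy$, let $P_l(y)$ be the outcome density in the state $\hat\sigma_l$.
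Let $G_l(y)$ be the positive $r\times r$ matrix of densities of
$\langle i|\hat D(z_l)^\dagger\hat M(dy)\hat D(z_l)|j\rangle$. By (\ref{th}),
$\Tr G_l\leq erP_l$. Denote by $\tau^m$ the result of reversing the sign
$\tau_m$. The outcome densities for $\tau$ and $\tau^m$ differ by
$\pm(4\varepsilon/J)\,\re(G_l)_{ij}$, and
\[
\sum_{i<j}\big(4\,\re(G_l)_{ij}\big)^2\leq8\,\Tr G_l^2\leq8(\Tr G_l)^2
\leq8e^2r^2P_l^2 .
\]
The relative entropy of a density $P$ with respect to $P'$ is at most
$\int(P-P')^2/P'$, and a good $\tau^m$ has density at least $\sum_lP_l/(2J^2)$.
For good $\tau$ the relative entropies with respect to all good $\tau^m$
therefore add up to at most
\be
16e^2\varepsilon^2r^2\int dy\,\frac{\sum_lP_l^2}{\sum_lP_l}
\leq64e^2\varepsilon^2{\cal N}\Lambda,\qquad
\Lambda:=\sup_{\hat M}\frac1{J^2}\int dy\,\max_lP_l(y),
\label{info}
\ee
the supremum running over the POVMs that are admitted.

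The number $\Lambda$ is the best probability of guessing the cell from one
outcome. In case (b) we merely use $\Lambda\leq1$. In case (c) the $P_l$ are
Gaussians of variance $r-\frac12$, centred in an interval of length
$\sqrt{2r}\,J$. Hence
\[
\int dy\,\max_lP_l\leq1+\frac{\sqrt{2r}\,J}{\sqrt{\pi(2r-1)}}\leq2J,\qquad
\Lambda\leq\frac2J\leq4r^{-(s-1)/2}.
\]
We take for $r$ the least integer $\geq r_0$ with $r^{s+2}\geq n$ in case (b),
and with $r^{(3s+3)/2}\geq n$ in case (c). In both cases
$n\varepsilon^2\Lambda\leq4\eta^2$.

The bound (\ref{info}) holds conditionally on any earlier outcomes. By the
chain rule for relative entropy it holds for the whole scheme, with an extra
factor $n$. At least half of all pairs $(\tau,m)$ have both $\tau$ and $\tau^m$
good. Averaged over these pairs the relative entropy is at most
$512e^2\eta^2\leq1/2$. By the inequalities of Pinsker and Jensen, the average
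total variation distance is at most $1/2$.

If a quantity differs by $\Delta$ under two hypotheses at total variation
distance $d$, then the two mean square errors of any estimate add up to at
least $\Delta^2(1-d)/2$. For $\Tr\hat E_m\hat\rho$ and the hypotheses
$\tau,\tau^m$ we have $\Delta=4\varepsilon/J$. Our set of pairs is invariant
under $(\tau,m)\to(\tau^m,m)$. The expectation of
$|\Tr\hat E_m(\hat\rho_{\rm est}-\hat\rho_\tau)|^2$, averaged over this set, is
therefore at least $2\varepsilon^2/J^2$. For some good $\tau$ its sum over $m$
is then at least ${\cal N}\varepsilon^2/J^2\geq\eta^2r^{-s}/4$. By
(\ref{bessel}) the risk is at least $cr^{-s}$, which proves (b) and (c).

Statement (d) is the counterpart of the logarithmic rates known for Gaussian
deconvolution \cite{Fan}. Take $z=(\ell,0)$ with $\ell\geq1$, the thermal state
$\hat\sigma$ with $r=r_0$, and
\[
\hat\rho_\pm=(1-\varepsilon)\hat\sigma
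+\varepsilon|\varphi_\pm\rangle\langle\varphi_\pm|,
\qquad|\varphi_\pm\rangle=\frac{|z\rangle\pm i|-z\rangle}{\sqrt2},\qquad
\varepsilon=\eta\ell^{-s}.
\]
The transform of $|\varphi_\pm\rangle\langle\varphi_\pm|$ is bounded by
Gaussians of fixed width centred at $0$ and $\pm2z$. Hence both states satisfy
(\ref{class}) for small $\eta$. Moreover,
$\|\hat\rho_+-\hat\rho_-\|_2^2=2\varepsilon^2(1-e^{-2\ell^2})$.

In the states $|\pm z\rangle$ the outcome $q$ is Gaussian with mean $\pm\ell$
and variance $(1+\delta_1^2)/2$. It has the opposite sign to its mean with
probability at most $e^{-\ell^2/(1+\delta_1^2)}$. Splitting an arbitrary event
$Y$ according to the sign of $q$, and applying the Cauchy--Schwarz inequality
to each part, we obtain
\[
|\langle z|\hat M(Y)|-z\rangle|\leq2e^{-\ell^2/(2+2\delta_1^2)} .
\]
The distributions of $n$ outcomes in $\hat\rho_+$ and $\hat\rho_-$ are thus at
total variation distance at most $4ne^{-\ell^2/(2+2\delta_1^2)}$. This equals
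$1/2$ for $\ell^2=(2+2\delta_1^2)\log8n$. The two-hypothesis bound now gives a
risk of at least $c\varepsilon^2\geq c(\log n)^{-s}$, completing the proof of
Theorem 3.

In (a) the state $\hat T$ is adapted to $n$ and $s$, but little is lost by
fixing it once and for all. Using (\ref{log}) instead of (\ref{square}) in
(\ref{risk}), and optimizing $R$, gives a risk of order
$(n^{-1}\log^4n)^{s/(s+2)}$ for every $s$. In the same way a measurement that
is stable of order $\gamma$ gives $n^{-s/(s+1+\gamma)}$. Hence the nearly
Gaussian measurements of Theorem 2 also outperform tomography as soon as
$s>2\gamma-1$.

These statements assume ideal detectors, and (b) does not cover collective
measurements on several copies. Also, (\ref{class}) bounds smoothness but not
energy, and the proof of (c) uses states that are spread widely in phase space.
Within this setting the Gaussian joint measurement, although complete,
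converges only logarithmically. With the state (\ref{two}) in place of the
vacuum the joint measurement attains the optimal rate, and for every $s>1$ it is
superior to homodyne tomography by a power of $n$.

\end{document}
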